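\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Growth of heat invariants and regularity of Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}
\begin{abstract}
We show that the heat invariants $a_n$ of a closed Riemannian manifold of
arbitrary dimension determine the Gevrey regularity of the metric. For every
$s>1$, a smooth metric is of class $G^s$ if and only if
$|a_n|\le C^{n+1}(n!)^{2s-1}$. The proof rests on estimates for all nonlinear
terms of $a_n$ which are uniform in $n$. As an application, we strengthen the
compactness theorems for isospectral sets in dimensions two and three.
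\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Heat invariants}
Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $d\ge2$, and
let $\Delta\ge0$ be its Laplacian. The {\it heat invariants}
$a_n=\int_M a_n(x)\sqrt g\,dx$ are defined by
$$
\Tr e^{-t\Delta}\sim\sum_{n=0}^\infty a_nt^{n-\frac d2},\qquad t\to0+.
$$
Polterovich ([P]) found a closed formula for every $a_n(x)$. It remains hard
to say what geometric information the higher invariants carry. The main
general tool is the formula for their leading terms ([BG\O], [OPS]): for
$n\ge3$,
\begin{multline}
\label{lead}
a_n=\frac{(-1)^n\,n!}{2(4\pi)^{d/2}(2n+1)!}\int_M
\big((n^2-n-1)|\nabla^{n-2}\mathrm{Scal}|^2\\
+2|\nabla^{n-2}\mathrm{Ric}|^2\big)\sqrt g\,dx+\cdots.
\end{multline}
The omitted terms are at least cubic in the curvature. Formula (\ref{lead})
underlies the $C^\infty$ compactness of isospectral sets, proved for surfaces
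in [OPS] and, following [An] and [BPP], for three-manifolds in [LWZ]. Those
arguments treat one $n$ at a time, with no control of the omitted terms as
$n\to\infty$.

The behaviour of $a_n$ for large $n$ was studied by van den Berg, Gilkey and
Kirsten ([BGK]). They proved that $|a_n|\le C^{n+1}n!$ for an analytic metric,
and that for smooth metrics the growth can be arbitrarily fast. Here we take
up the inverse problem: does slow growth force the metric to be regular? One
has to exclude that the leading terms in (\ref{lead}) are cancelled by the
rapidly increasing number of other terms.

The closest earlier results that we know of concern potentials. Analytic and
Gevrey regularity of a periodic potential in one variable can be read from its
spectral gaps ([Tr], [P\"o]). A bounded compactly supported potential is smooth
if its heat trace has a full expansion ([SZ]).

\subsection{Main result}
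A function is of {\it Gevrey class} $G^s$ if locally
$|\partial^\alpha f|\le C^{|\alpha|+1}(\alpha!)^s$. For $s=1$ these are the
analytic functions. For $s>1$ there are $G^s$ partitions of unity (see [Ro]).
A metric is of class $G^s$ if $M$ has an atlas whose transition maps, and the
coefficients $g_{ij}$ in whose charts, are of class $G^s$.

\begin{theorem}
\label{most}
Let $(M,g)$ be a smooth closed Riemannian manifold and let $s>1$. The following
conditions are equivalent:

{\rm(i)} the metric $g$ is of class $G^s$;

{\rm(ii)} $|a_n|\le C^{n+1}(n!)^{2s-1}$ for some $C$ and all $n$;

{\rm(iii)} $(-1)^na_n\le C^{n+1}(n!)^{2s-1}$ for some $C$ and all $n$.
\end{theorem}

\begin{corollary}
A smooth closed manifold isospectral to one with a $G^s$ metric, $s>1$, has a
$G^s$ metric. Moreover,
$$
\inf\{s>1:\ g\in G^s\}=\max\Big(1,\ \frac12+\frac12\limsup_{n\to\infty}
\frac{\log|a_n|}{n\log n}\Big).
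$$
\end{corollary}

No assumption is made on dimension, curvature or topology. In particular, a
manifold isospectral to an analytic one, such as a round sphere, lies in every
class $G^s$ with $s>1$. We do not prove that it is analytic: the endpoint
$s=1$ is left open (see section 5.2).

\subsection{Structure of the paper}
In section 2 we bound all Taylor coefficients of the functional $a_n$ at the
flat metric, with nearly the exact exponential rate. This gives
(i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. In section 3 we
prove a lower bound, uniform in $n$, for the second variation of $(-1)^na_n$
at a curved background. In section 4 we split the metric into low and high
frequencies and combine the two estimates to prove (iii)$\Rightarrow$(i).
Section 5 contains the application to isospectral sets.

\section{Nonlinear terms of the heat invariants}

\subsection{Weighted Laplacians}
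A {\it pair} $p=(A,m)$ consists of a positive definite symmetric contravariant
$2$-tensor density $A$ and a positive density $m$. It defines the metric
$(A/m)^{-1}$ and the operator
$$
\Delta_p=-m^{-1}\partial_i(A^{ij}\partial_j),
$$
which is self-adjoint in $L^2(m\,dx)$. The Laplacian of $g$ corresponds to
$A=\sqrt g\,(g^{ij})$, $m=\sqrt g$. We take the heat kernel $K$ of $\Delta_p$
with respect to $m\,dx$, so that $a_n(p)=\int a_n(x)m\,dx$. The Euclidean pair
is denoted by $p_*=(I,1)$. On $\mathbb R^d$ we write
$f=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$.

\subsection{An estimate in terms of polygons}
Let $p=p_*+u$ on $\mathbb R^d$, where $u=(u',u'')$ is smooth and compactly
supported, and let $\chi\in C_0^\infty$. The density $a_n(x)m$ is a polynomial
in the derivatives of $u$, with coefficients analytic in $u(x)$. Hence there
is a Taylor expansion
\begin{equation}
\label{tay}
\int\chi\,a_n(x)m\,dx=\sum_{q}T_q(\chi;u,\dots,u)
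\end{equation}
with multilinear forms $T_q(f_0;f_1,\dots,f_q)$.

\begin{lemma}
\label{poly}
Let $n\ge1$ and $0<\epsilon\le1/4$. The forms $T_q$ can be chosen so that
$$
|T_q|\le\Big(\frac{C_1}{\epsilon}\Big)^{q+1}\frac{n\,e^{\epsilon n}}{4^n\,n!}
\int_{\xi_0+\dots+\xi_q=0}\ell^{2n}\prod_{j=0}^q|\hat f_j(\xi_j)|\,
d\xi_1\cdots d\xi_q,
$$
where $\ell=\frac12\sum_j|\xi_j|$, and $C_1\ge1$ depends only on $d$. Equality
{\rm(\ref{tay})} holds whenever $\int|\hat u|<\epsilon/C_1$.
\end{lemma}

\noindent{\bf Proof.}
The Laplace transform of $K$ is the kernel of
$(-\partial A\partial+zm)^{-1}$. By Seeley's method ([Se], [G]), $a_n(x)$ is
obtained by applying $(2\pi)^{-d}\int d\eta\,\frac1{2\pi i}\oint dz\,e^z$ to
the term of degree $-2-2n$ in the symbol of this operator. Expand the operator
in a Neumann series in $u$, and put $\pi_0=0$, $\pi_j=\xi_1+\dots+\xi_j$. The
part of $a_n(x)$ of degree $q$ in $u$ is then the integral, against
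$(-1)^q(2\pi)^{-d}e^{ix\cdot\pi_q}d\xi_1\cdots d\xi_q$, of the coefficient of
$\zeta^{2n}$ in
$$
\Phi(\zeta)=\int d\eta\,\frac1{2\pi i}\oint e^z\,
\frac{\prod_{j=1}^q\big(\widehat{u'}(\xi_j)(\eta_{j-1},\eta_j)
+z\,\widehat{u''}(\xi_j)\big)}{\prod_{j=0}^q(z+\eta_j\cdot\eta_j)}\,dz.
$$
Here $\eta_j=\eta+\zeta\pi_j$, and the contour encloses all the poles.

The function $\Phi$ is entire. It does not change when all the $\pi_j$ are
translated by one vector, since for real $\zeta$ this is a translation of
$\eta$. The points $\pi_j$ lie on a closed polygon of length $2\ell$. Such a
polygon lies in a ball of radius $\ell/2$, centered at the midpoint of two
points that bisect its length. So we may assume that $|\pi_j|\le\ell/2$.

Let $|\zeta|=2\sqrt n/\ell$ and $E=n+|\eta|^2$. Then
$$
\operatorname{Re}\eta_j\cdot\eta_j\ge|\eta|^2/2-n,\qquad
|\eta_j\cdot\eta_j|\le2E.
$$
Take for the contour the boundary of the rectangle
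$$
-3E\le\operatorname{Re}z\le(1+\epsilon)n-|\eta|^2/4,\qquad
|\operatorname{Im}z|\le3E.
$$
It has length at most $CE$. On it, each factor of the denominator has modulus
at least $\epsilon E$, and each factor of the numerator has modulus at most
$CE|\hat u(\xi_j)|$. Therefore
$$
|\Phi(\zeta)|\le(C/\epsilon)^{q+1}e^{(1+\epsilon)n}\prod_j|\hat u(\xi_j)|.
$$
Cauchy's inequality and the estimate $(e/n)^n\le en/n!$ bound the coefficient
of $\zeta^{2n}$ as required.

Integration against $\chi$ gives the factor $\hat\chi(\xi_0)$ with
$\xi_0=-\pi_q$. The term $u''$ in $m=1+u''$ only replaces the closing side of
the polygon by two sides. Finally, if $\int|\hat u|<\epsilon/C_1$, the series
converges absolutely, because $\ell\le q\max_{j\ge1}|\xi_j|$. Its sum is the
left side of (\ref{tay}), which is analytic along the segment from $0$
to $u$. \qed

\subsection{Gevrey weights}
Fix $s>1$. Given $n$ and $L\ge1$, put
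$$
W_j=(Le^{-s}j^s)^j,\quad W_0=1,\qquad
\phi(x)=\sup_{0\le j\le n}\log\frac{x^j}{W_j},
$$
where the supremum is over real $j$. Thus $\phi(x)=s(x/L)^{1/s}$ for
$x\le Ln^s$, and $\phi(x)=\log(x^n/W_n)$ for larger $x$. The function $\phi$
is concave, and $\phi(x)x^{-1/s}$ does not increase. Rounding the optimal $j$
down to an integer gives
\begin{equation}
\label{round}
e^{\phi(x)}\le e^s\sum_{j=0}^n x^j/W_j.
\end{equation}
Set $\gamma=(2/3)^{1-1/s}<1$ and
$$
\|f\|_{(1)}=\|e^{\gamma\phi(|\xi|)}\hat f\|_{L^1},\qquad
\|f\|_{(2)}=\|e^{\phi(|\xi|)}\hat f\|_{L^2}.
$$

\begin{lemma}
\label{multi}
With the notation of Lemma \ref{poly},
$$
|T_q|\le\Big(\frac{C_1}{\epsilon}\Big)^{q+1}n\,e^{\epsilon n}
\frac{W_n^2}{4^n\,n!}\sum_{i<j}\|f_i\|_{(2)}\|f_j\|_{(2)}
\prod_{k\ne i,j}\|f_k\|_{(1)}.
$$
\end{lemma}

\noindent{\bf Proof.}
We have $\ell^{2n}\le W_n^2e^{2\phi(\ell)}$. Each side of the polygon is at
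most $\ell$, and all but the two longest are at most $2\ell/3$. Hence in
$$
2\phi(\ell)=\sum_k\frac{|\xi_k|}{\ell}\phi(\ell)\le
\sum_k\Big(\frac{|\xi_k|}{\ell}\Big)^{1-1/s}\phi(|\xi_k|)
$$
two of the coefficients on the right are at most $1$, and the others are at
most $\gamma$. It remains to apply Young's inequality. \qed

\medskip
We shall use the following choice of charts. Let $p$ be the pair of a metric.
After an affine change of a given chart, $p(0)=p_*$. Let $\psi$ be a cut-off
function dilated to a ball of radius $r$. Since $\|\hat f\|_{L^1}$ is invariant
under dilations, the function $u=\psi(p-p_*)$ satisfies
$\|\hat u\|_{L^1}=O(r)$. So, starting from a $G^s$ atlas, we can find finitely
many charts, a subordinate $G^s$ partition of unity $\chi_\nu$, and $G^s$
cut-offs $\psi_\nu$ equal to $1$ near $\operatorname{supp}\chi_\nu$, such that
\begin{equation}
\label{small}
\|\hat u_\nu\|_{L^1}<\frac{\epsilon}{8C_1},\qquad u_\nu=\psi_\nu(p-p_*).
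\end{equation}

\medskip
\noindent{\bf Proof of (i)$\Rightarrow$(ii).}
Take $\epsilon=1/4$. The Fourier transforms of $\chi_\nu$ and $u_\nu$ are
$O(\exp(-c|\xi|^{1/s}))$. For a large fixed $L$, their norms $\|\cdot\|_{(1)}$
and $\|\cdot\|_{(2)}$ are therefore bounded uniformly in $n$, and
$\|u_\nu\|_{(1)}\le\epsilon/(4C_1)$. Summing Lemma \ref{multi} over $q$ and
$\nu$ gives $|a_n|\le CW_n^2/n!$. Since $W_n\le L^n(n!)^s$, this is (ii). \qed

\section{The second variation of the heat invariants}

\subsection{A uniform lower bound}
Fix a torsion-free connection $\bar\nabla$ with Christoffel symbols
$\bar\Gamma$. For a symmetric tensor density put
$(\dv H)^j=\bar\nabla_iH^{ij}$. Let $p_0=(A_0,m_0)$ be a pair, let $h=(H,\mu)$
be a variation of it, and write
$$
a_n(p_0+\lambda h)=Q_0+Q_1\lambda+Q_2\lambda^2+\cdots.
$$
We call $(p_0,h)$ {\it $(\rho,\delta)$-flat} if every point of $M$ is the
origin of a chart with the following property. The functions $p_0$,
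$\rho\bar\Gamma$, $\rho\dv H$ agree at $0$, up to order $5n$, with holomorphic
functions on the ball $|z|\le\rho$ in $\mathbb C^d$ which differ from $p_*$,
$0$, $0$ respectively by at most $\delta$.

Let $SM$ be the unit sphere bundle of $g_0=(A_0/m_0)^{-1}$. We use the
Liouville measure for which the fibers have mass one. Let $X$ be covariant
differentiation along the geodesic flow of $g_0$. It is skew-symmetric on
tensor fields over $SM$. Put
$$
\kappa=n-d/2,\qquad \mathbf h=(H/m_0,\ \kappa\mu/m_0,\ 1),\qquad
y_j=\|X^j\mathbf h\|_{L^2(SM)}.
$$
Since $y_j^2\le y_{j-1}y_{j+1}$, for every $R>0$ we have
\begin{equation}
\label{conv}
y_j\le R^{j-n}\max(y_n,R^ny_0),\qquad 0\le j\le n.
\end{equation}

\begin{theorem}
\label{gard}
There are constants $c_0,\delta_0>0$ and $C_0\ge4$, depending only on $d$, such
that for $n\ge d$ and $(\rho,\delta_0)$-flat $(p_0,h)$
$$
(-1)^n(Q_0+Q_1+Q_2)\ge\frac1{4^n\,n!}
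\Big(\frac{c_0}{n}\,y_n^2-\Big(\frac{C_0n}{\rho}\Big)^{2n}y_0^2\Big).
$$
\end{theorem}

The inequality is invariant under scaling, so we take $\rho=1$. In the rest of
this section all constants depend only on $d$.

\subsection{Computation of the second variation}
Write $\Delta=\Delta_{p_0}$, $U=-m_0^{-1}\partial H\partial$ and $V=\mu/m_0$.
Then
$$
\Delta_{p_0+\lambda h}=\Delta+\lambda(U-V\Delta)-\lambda^2V(U-V\Delta)+\cdots.
$$
By Duhamel's formula, the coefficient of $\lambda$ in the heat trace is
$-t\Tr((U-V\Delta)e^{-t\Delta})$, and the coefficient of $\lambda^2$ is
\begin{equation}
\label{duh}
\frac t2\big(I_{UU}+2\partial_tI_{UV}+\partial_t^2I_{VV}\big).
\end{equation}
Here, with $\beta=1-\alpha$,
$$
I_{UV}=t\int_0^1\Tr\big(Ue^{-\alpha t\Delta}Ve^{-\beta t\Delta}\big)\,d\alpha,
$$
and $I_{UU}$, $I_{VV}$ are defined in the same way.

To expand (\ref{duh}) as $t\to0+$, we replace $K$ by the Hadamard parametrix
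$$
(4\pi t)^{-d/2}e^{-\sigma/t}\sum_jk_j(x,y)t^j,\qquad
\sigma=\tfrac14\operatorname{dist}_{g_0}(x,y)^2.
$$
This is legitimate uniformly in $\alpha$. Indeed, the error of a parametrix of
high order, and its $t$-derivatives, are $O(t^N)$ in $C^N$, while the other
factor is uniformly bounded on Sobolev spaces. The product of the two
parametrices contains the Gaussian
$$
(4\pi t)^{-d/2}(4\pi\tau)^{-d/2}e^{-\sigma/\tau},\qquad\tau=\alpha\beta t.
$$

A factor $U$ at the point $x$ acts on the two kernels $f,\tilde f$ as
$\int H^{ij}\partial_if\partial_j\tilde f\,dx$. Integrating by parts, we
rewrite this as $-\int\mathcal D(f,\tilde f)\,dx$, where
\begin{multline*}
\mathcal D(f,\tilde f)=H^{ij}\big(\alpha^2\tilde f\,\bar\nabla_{ij}f
-2\alpha\beta\,\partial_if\partial_j\tilde f
+\beta^2f\,\bar\nabla_{ij}\tilde f\big)\\
+(\dv H)^j\big(\alpha^2\tilde f\partial_jf+\beta^2f\partial_j\tilde f\big).
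\end{multline*}
This is a weighted form of Hirota's bilinear derivative ([Hi]). It is the value
at $\zeta=\omega=0$ of
$$
\big(H^{ij}\partial_{\zeta_i}\partial_{\zeta_j}
+(\dv H)^j\partial_{\omega_j}\big)f(x_1)\tilde f(x_2),
$$
where $x_1=\overline{\exp}_x(\alpha\zeta+\alpha^2\omega)$ and
$x_2=\overline{\exp}_x(-\beta\zeta+\beta^2\omega)$. Define $x_1',x_2'$ in the
same way from the point $y$ and variables $\zeta',\omega'$. These displacements
multiply the Gaussian by $e^{-\Psi/t}$, where
$$
\Psi=\frac{\sigma(x_1,x_1')-\sigma(x,y)}{\alpha}
+\frac{\sigma(x_2,x_2')-\sigma(x,y)}{\beta}.
$$
The Taylor coefficients of $\Psi$ are polynomials in $\alpha$, and the terms
linear in $\zeta,\zeta'$ cancel. Hence each factor $U$ contributes at most one
power of $1/t$, and no negative power of $\alpha$ or $\beta$.

It follows that $I_{UU}$, $I_{UV}$, $I_{VV}$ are $t^{-1}$, $1$, $t$ times
series of the form
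$$
(4\pi t)^{-d/2}\sum_jt^j\int_0^1\!\iint
(4\pi\tau)^{-d/2}e^{-\sigma/\tau}(\cdots)_j .
$$
In the coefficient of $t^{n-d/2}$ in (\ref{duh}), these three series get the
weights $\frac12$, $\kappa$, $\frac12\kappa(\kappa+1)$.

Put $y=\exp_xw$, using the metric $g_0$, and identify tensors at $x$ and $y$
by parallel transport. Add the three amplitudes $(\cdots)_j$ with their
weights, and include the volume Jacobians. The result is a bilinear form
$\mathcal A_j(\alpha;x,w)$ in $\mathbf h(x)$ and $\mathbf h(y)$. We regard
$\dv H$ as a coefficient of $\mathcal A_j$ which multiplies the last component
of $\mathbf h$. The powers of $\kappa$ are absorbed by the second component of
$\mathbf h$, up to the bounded factor $1+1/\kappa$.

The Gaussian mean of $|w|^{2k}$ is $(4\tau)^k(d/2)_k$, where $(\cdot)_k$ is the
rising factorial. Denoting by $[r^k]$ a Taylor coefficient, we obtain
\begin{multline}
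\label{q2}
Q_2=(4\pi)^{-d/2}\sum_{j+k=n}4^k(d/2)_k\int_0^1(\alpha\beta)^k\\
\cdot\int_{SM}[r^{2k}]\,\mathcal A_j(\alpha;x,rv)
\big(\mathbf h(x),\mathbf h(\exp_xrv)\big)\,d\alpha.
\end{multline}

For the flat data $p_0=p_*$, $\bar\Gamma=0$, $\dv H=0$ we have
$\Psi|_{\omega=\omega'=0}=|\zeta-\zeta'|^2/4$. In this case $\mathcal A_j=0$
for $j\ge1$, and $\mathcal A_0$ is the constant symmetric form $\mathcal B$
given by
$$
2\mathcal B(\mathbf h,\mathbf h)
=\big(\tfrac12\tr H+\kappa\mu\big)^2+\kappa\mu^2+\tfrac12|H|^2
\ge c\,(|H|^2+\kappa^2\mu^2).
$$
(We have split the term $I_{UV}$ equally between the two positions of $U$.)
In general, the same expression in $g_0$-orthonormal frames defines a parallel
form $\mathcal B$.

\begin{lemma}
\label{had}
Let $(p_0,h)$ be $(1,\delta)$-flat with $\delta$ small. Let $\mathcal A_{j,i}$
be the coefficient of $r^i$ in $\mathcal A_j(\alpha;x,rv)$, minus $\mathcal B$
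if $i=j=0$. Then
$$
|X^l\mathcal A_{j,i}|\le\delta\,C^{i+j+l+1}j!\,l!,\qquad
2j+i\le2n,\quad l\le n.
$$
Moreover, $|Q_0|+|Q_1|\le C^nn!\,y_0^2$.
\end{lemma}

\noindent{\bf Proof.}
At each point, these quantities involve only jets of the data of order at most
$5n$. So we may assume that the data are holomorphic in the unit ball. Consider
all complex data within a small fixed distance $\delta_*$ of the flat ones. On
a ball of fixed radius, geodesics, parallel transport, $\sigma$ and
$k_0^{\pm1}$ are then holomorphic and uniformly bounded, and they depend
holomorphically on the data.

In normal coordinates the functions $v_j=k_j/k_0$ satisfy
$$
v_j(w)=\int_0^1r^{j-1}(Pv_{j-1})(rw)\,dr,
$$
where $P$ is a second order operator with bounded holomorphic coefficients. By
induction and Cauchy's inequalities,
$$
|v_j(w)|\le C^j\frac{(2j)!}{j!}(c-|w|)^{-2j}.
$$
This is Hadamard's estimate $|k_j|\le C^{j+1}j!$ (see [Fr]). With the formula
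for the first variation, and since $|\mathbf h|\ge1$, it gives the bound on
$Q_0$ and $Q_1$.

It also gives $|\mathcal A_j(\alpha;x(r'),r\dot x(r'))|\le C^{j+1}j!$ for
complex $|r|,|r'|\le c$, in a parallel orthonormal frame along a unit speed
geodesic $x(r')$. Apply the Schwarz lemma on the complex line joining the given
data to the flat ones. It shows that $\mathcal A_j$ differs from its flat value
by at most $\delta C^{j+1}j!$. Cauchy's inequalities in $r$ and $r'$ finish the
proof. \qed

\subsection{Proof of Theorem \ref{gard}}
Put
$$
e_k=4^k(d/2)_k\int_0^1(\alpha\beta)^kd\alpha=\frac{4^k(d/2)_k(k!)^2}{(2k+1)!}.
$$
Then $e_k\ge\frac23k\,e_{k-1}$, so $j!\,e_{n-j}\le(3/2)^je_n$. Also
\begin{equation}
\label{en}
\frac1{(2n+1)4^nn!}\le\frac{e_n}{(2n)!}\le\frac{C^n}{n!}.
\end{equation}
We have $[r^k]\,\mathbf h(\exp_xrv)=X^k\mathbf h/k!$. Hence (\ref{q2}) and
Lemma \ref{had} give
$$
(4\pi)^{d/2}\frac{(2n)!}{e_n}\,Q_2=
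\langle\mathcal B\mathbf h,X^{2n}\mathbf h\rangle
+\sum_{i=0}^{2n}\frac{(2n)!}{(2n-i)!}
\langle B_i\mathbf h,X^{2n-i}\mathbf h\rangle,
$$
where $|X^lB_i|\le\delta C^{i+l+1}l!$ for $l\le n$.

The last component of $X^n\mathbf h$ vanishes. Therefore
$$
(-1)^n\langle\mathcal B\mathbf h,X^{2n}\mathbf h\rangle
=\langle\mathcal BX^n\mathbf h,X^n\mathbf h\rangle\ge c\,y_n^2 .
$$
In the $i$-th term of the sum, move $\lfloor n-i/2\rfloor$ derivatives onto
$B_i\mathbf h$. Use the Leibniz rule and (\ref{conv}) with $R=4Cn$. The sum is
then bounded in modulus by
$$
C\delta\sum_{i,l\ge0}\frac{(2Cn)^i(Cn)^l}{R^{i+l}}\,(y_n^2+R^{2n}y_0^2)
\le4C\delta\,(y_n^2+R^{2n}y_0^2).
$$
Choose $\delta_0$ with $4C\delta_0\le c/2$. The theorem now follows from
(\ref{en}) and the bound on $Q_0$ and $Q_1$. \qed

\section{Regularity of the metric}

\subsection{Choice of coordinates}
We prove (iii)$\Rightarrow$(i) in a uniform form. Theorem \ref{most} follows
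by taking a constant sequence.

\begin{theorem}
\label{main}
Let $g_\iota\to g$ be a $C^\infty$ convergent sequence of metrics on $M$ which
satisfy {\rm(iii)} with one constant $C$. Then there are a finite analytic
atlas and diffeomorphisms $F_\iota$ such that, for large $\iota$, the metrics
$F_\iota^*g_\iota$ satisfy the $G^s$ estimates with a constant independent
of $\iota$.
\end{theorem}

Fix an analytic structure on $M$. Analytic tensor fields are dense among smooth
ones ([Gr]). We need a version of the harmonic gauge (cf. [DT]). Write $A(g)$
for the first component of the pair of $g$.

\begin{lemma}
\label{gauge}
There are an analytic metric $\bar g$, a finite-dimensional space $\mathcal E$
of analytic vector densities, and a $C^\infty$ convergent sequence of
diffeomorphisms $F_\iota$ with the following property. For the Levi-Civita
connection of $\bar g$ and for large $\iota$,
$$
\dv A(F_\iota^*g_\iota)\in\mathcal E.
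$$
\end{lemma}

\noindent{\bf Proof.}
Consider the equation
$$
\dv_{\bar g}A\big((\exp Y)^*g'\big)=f,\qquad f\in\mathcal E,
$$
for a small vector field $Y\in C^{2,1/2}$. For $g'=\bar g=g$ it has the
solution $Y=0$, $f=0$. The linearization of the left side there is the elliptic
operator $Y\mapsto\sqrt g\,(\nabla^*\nabla Y-\mathrm{Ric}\,Y)$. By density, we
can choose $\mathcal E$ complementary to its range. Restrict $Y$ to a
complement of its kernel.

The implicit function theorem gives a solution depending continuously on
$(g',\bar g)$ near $(g,g)$. Fix an analytic $\bar g$ close to $g$ and take
$g'=g_\iota$. By elliptic regularity the solutions are bounded in every $C^k$,
and so they converge in $C^\infty$. \qed

\subsection{Comparison of derivatives}
For a vector-valued function in a chart, put
$$
D_jf=\frac1{j!}\max_{|v|=1}|\partial_v^jf|,\qquad
N_j(f)=\big\||\xi|^j\hat f\big\|_{L^2}.
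$$
By Plancherel's theorem and averaging over $v$,
\begin{equation}
\label{pl}
c\,j!\,\|D_jf\|_{L^2}\le N_j(f)\le C(j+1)^dj!\,\|D_jf\|_{L^2}.
\end{equation}
The Leibniz rule gives $D_j(f\tilde f)\le\sum_iD_if\,D_{j-i}\tilde f$.

\begin{lemma}
\label{comp}
Let $B$ and $F$ be holomorphic for $|z|\le r$, with $F$ real at real points.
Assume that $|B|\le b$ and $|F(z)-Tz|\le\epsilon|z|/2$, where $T$ is a real
matrix with $\|T\|\le1+\epsilon$. Then for smooth $f$
$$
D_j(B\cdot f\circ F)(0)\le b\sum_{i=0}^j(1+2\epsilon)^ir^{i-j}D_if(0).
$$
\end{lemma}

\noindent{\bf Proof.}
Replace $f$ by its Taylor polynomial $\sum_{i\le j}f_i$, with $f_i$ homogeneous
of degree $i$. A symmetric multilinear form on a real Hilbert space has the
same norm as the associated polynomial ([Ba]). Hence
$$
|f_i(w)|\le(|\operatorname{Re}w|+|\operatorname{Im}w|)^iD_if(0).
$$
For a real unit vector $v$ and $|\zeta|=r$, we have $F(\zeta v)=\zeta w$ with
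$|\operatorname{Re}w|+|\operatorname{Im}w|\le1+2\epsilon$. Now use Cauchy's
inequality in $\zeta$. \qed

\subsection{Splitting of the metric}
Replace $g_\iota$ by $F_\iota^*g_\iota$. We fix constants in the following
order. Put $\gamma'=(1+\gamma)/2$. Choose $\theta\in(0,1)$ with
\begin{equation}
\label{theta}
\frac{10\,C_0}{\gamma s}\,\theta^{s-1}\le\frac{e^{-s}}4 .
\end{equation}
Put $c_1=(\gamma'-\gamma)s\theta/2$. Then choose $\epsilon\le1/4$ with
\begin{equation}
\label{eps}
9\epsilon<c_1,\qquad(1+3\epsilon)\gamma'\le1.
\end{equation}
Finally, choose analytic charts and functions $\chi_\nu,\psi_\nu$ satisfying
(\ref{small}) for the limit metric. Take the charts so small that Euclidean and
Riemannian lengths of vectors differ by a factor less than $1+\epsilon/3$.
After discarding finitely many terms of the sequence, both conditions hold for
every $g_\iota$. From now on, constants may depend on all these choices, but
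not on $\iota$, $n$ or $L$.

Let $p$ denote the pair of $g_\iota$. It is enough to show that the numbers
\begin{equation}
\label{rec}
e^sj^{-s}\max_\nu N_j(\chi_\nu p)^{1/j},\qquad j\ge1,
\end{equation}
are bounded uniformly in $j$ and $\iota$. Suppose that they are not. Then there
is a sequence of indices $(\iota,n)$ for which the value $L$ of (\ref{rec}) at
$j=n$ is its maximum over $j\le n$, and $L\to\infty$. The metrics are bounded
in $C^\infty$, so also $n\to\infty$. All limits below are taken along this
sequence. With the weights of section 2.3,
\begin{equation}
\label{record}
\max_\nu N_j(\chi_\nu p)\le W_j\quad(1\le j\le n),\qquad
\max_\nu N_n(\chi_\nu p)=W_n.
\end{equation}

Let $\Pi$ be the Fourier projection onto $|\xi|\le\Xi=L(\theta n)^s$. Applying
it in each chart, put
$$
p_0=\sum_\nu\psi_\nu\,\Pi(\chi_\nu p),\qquad h=p-p_0,\qquad
\rho=\frac{\gamma\,\phi(\Xi)}{10\,\Xi}.
$$
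Since $\phi(\Xi)=s\theta n$, condition (\ref{theta}) gives
\begin{equation}
\label{noise}
(C_0n/\rho)^n\le4^{-n}W_n.
\end{equation}

\begin{lemma}
\label{split}
Far enough along the sequence, the following holds.

{\rm(a)} Each of the functions
$f=\chi_\nu,\ \chi_\nu p,\ u_\nu,\ \psi_\nu h$ satisfies
$$
\|f\|_{(2)}\le Cn^{d+1}(1+2\epsilon)^n,\qquad
\|f\|_{(1)}-\|\hat f\|_{L^1}\to0.
$$

{\rm(b)} $\|\psi_\nu h\|_{(1)}\le Ce^{-c_1n}$.

{\rm(c)} $(p_0,h)$ is $(\rho,\delta)$-flat with $\delta\to0$.
\end{lemma}

\noindent{\bf Proof.}
The functions $\chi_{\nu'}p$ and $(1-\Pi)(\chi_{\nu'}p)$ satisfy
$\|D_i(\cdot)\|_{L^2}\le CW_i/i!$ for $i\le n$, in their own chart. Transfer
them to the chart $\nu$ by Lemma \ref{comp}, with a fixed small $r$, and
multiply by the cut-offs. For the functions $f$ in (a) and $j\le n$, this gives
$$
\|D_jf\|_{L^2}\le\sum_{i=0}^jC^{j-i+1}((j-i)!)^{s-1}(1+2\epsilon)^i\,W_i/i!.
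$$
We have $W_i\ge Le^{-s}i^sW_{i-1}$, and hence
$$
W_j/j!\ge(Le^{-s})^{j-i}((j-i)!)^{s-1}\,W_i/i!.
$$
Since $L\to\infty$, we conclude from (\ref{pl}) that
$$
N_j(f)\le C(j+1)^d(1+2\epsilon)^jW_j,\qquad j\le n.
$$
By (\ref{round}), this proves the bound on $\|f\|_{(2)}$.

By concavity and (\ref{eps}), $\gamma'\phi(x)\le\phi(x/(1+3\epsilon))$. So
(\ref{round}) also gives
\begin{equation}
\label{unif}
\|e^{\gamma'\phi}\hat f\|_{L^2}\le C.
\end{equation}
Put $\vartheta=1-\gamma/\gamma'$ and $J=d/\vartheta$. By H\"older's inequality
and (\ref{unif}), for every measurable $\Omega\subset\mathbb R^d$
\begin{equation}
\label{hold}
\int_\Omega e^{\gamma\phi}|\hat f|\le
C\,\big\|(1+|\xi|)^J\hat f\big\|_{L^2(\Omega)}^{\vartheta}.
\end{equation}
The functions $f$ are bounded in every Sobolev space. So the contribution of
$|\xi|>R$ to $\|f\|_{(1)}$ is uniformly small for large $R$. On $|\xi|\le R$ we
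have $\phi\to0$. This completes the proof of (a).

By (\ref{unif}) for $\chi_\nu p$, we have
$\|h\|_{L^2}\le Ce^{-\gamma's\theta n}$. Interpolating with the bound in
$H^{2J}$ gives $\|h\|_{H^J}\le Ce^{-\gamma's\theta n/2}$. Now (b) follows from
(\ref{hold}). In particular $h\to0$ uniformly, so $p_0$ is a pair.

By concavity, $10\rho|\xi|\le\gamma\phi(|\xi|)$ for $|\xi|\le\Xi$. Hence, for
$f=\chi_\nu p$, real $x$ and complex $|z|\le10\rho$,
$$
|\Pi f(x+z)-\Pi f(x)|\le\|f\|_{(1)}-\|\hat f\|_{L^1}\to0.
$$
The Taylor polynomials of degree $5n$ of the cut-offs also have oscillation
$o(1)$ on such balls, because $\rho n^{s-1}=O(1/L)$. The transition maps are
fixed analytic maps, and $\rho\to0$. So at each point $x$ the pair $p_0$
agrees, to order $5n$, with a holomorphic function equal to $p(x)+o(1)$ on the
ball of radius $4\rho$. The same is true with $5n+1$ in place of $5n$. An
affine change of chart makes $p(x)=p_*$.

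Clearly $\rho\bar\Gamma\to0$. Finally, $\dv H=\dv A-\dv A_0$. The term $\dv A$
stays in a bounded subset of $\mathcal E$ by Lemma \ref{gauge}, so
$\rho\dv A\to0$ on the complex ball of radius $\rho$. By Cauchy's inequality,
$\rho\dv A_0\to0$ there as well. This proves (c). \qed

\subsection{Proof of Theorem \ref{main}}
Write $a_n(p)=Q_0+Q_1+Q_2+\mathcal R$.

\smallskip
{\it The remainder.} In (\ref{tay}) for $\chi_\nu$, substitute
$u_\nu=(u_\nu-\psi_\nu h)+\psi_\nu h$ and expand. By (\ref{small}) and
Lemma \ref{split}, both summands have $\|\cdot\|_{(1)}\le\epsilon/(4C_1)$. The
remainder $\mathcal R$ is the sum over $\nu$ of all terms with at least three
factors $\psi_\nu h$.

Apply Lemma \ref{multi} to such a term. In every product, at least one factor
$\psi_\nu h$ is measured in $\|\cdot\|_{(1)}$. At least $q-3$ further factors
are bounded by $\epsilon/(4C_1)$. There are at most $2^q$ terms of degree $q$,
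so the sum over $q$ converges geometrically, and
\begin{equation}
\label{rem}
|\mathcal R|\le Cn^{2d+3}e^{(\epsilon-c_1)n}(1+2\epsilon)^{2n}
\frac{W_n^2}{4^n\,n!}.
\end{equation}

{\it The quadratic term.} Let $\tilde h_x(w)$ be the parallel transport of
$\mathbf h(\exp_xw)$ to $x$, for the metric $g_0$. Then
$$
i!\,D_i\tilde h_x(0)=\max_{v\in S_xM}|X^i\mathbf h|.
$$
The function $X^i\mathbf h$ is a polynomial of degree $i$ in $v$. So its
maximum on the sphere is at most $(i+1)^d$ times its quadratic mean.

In the chart $\nu$ we have $(\chi_\nu h)(x+z)=B(z)\tilde h_x(F(z))$. Here $F$
is the inverse of the exponential map, and $B$ is formed from $\chi_\nu$,
$m_0$ and parallel transport. By Lemma \ref{split}(c), the $n$-jets of $B$ and
$F$ are those of functions satisfying the hypotheses of Lemma \ref{comp} with
$r=\rho/2$ and $b\le C$. Also $D_n(\chi_\nu p_0)\le C(2/\rho)^n$. Apply
(\ref{pl}), (\ref{record}), and (\ref{conv}) with $R=C_0n/\rho$. Since
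$C_0\ge4$ and $y_0\ge c$, we obtain
$$
W_n\le Cn^{2d}(1+2\epsilon)^n\max\big(y_n,\ (C_0n/\rho)^ny_0\big).
$$
We have $y_0\le Cn$. By (\ref{noise}), the second entry of the maximum is at
most $Cn4^{-n}W_n$, which is too small for this inequality when $n$ is large.
Therefore
\begin{equation}
\label{low}
y_n\ge c\,n^{-2d}(1+2\epsilon)^{-n}W_n.
\end{equation}

{\it Conclusion.} Theorem \ref{gard} applies by Lemma \ref{split}(c). Together
with (\ref{noise}), (\ref{rem}) and (\ref{low}), it gives
\begin{multline*}
(-1)^na_n\ge\frac{W_n^2}{4^n\,n!}\Big(c\,n^{-4d-1}(1+2\epsilon)^{-2n}
-Cn^216^{-n}\\
-Cn^{2d+3}e^{(\epsilon-c_1)n}(1+2\epsilon)^{2n}\Big).
\end{multline*}
Since $9\epsilon<c_1$, the first term in the bracket dominates for large $n$.
Thus
$$
(-1)^na_n\ge(cL^2)^n(n!)^{2s-1}.
$$
As $L\to\infty$, this contradicts (iii). Theorems \ref{main} and \ref{most} are
proved. \qed

\section{Application to isospectral sets}

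\subsection{Compactness with Gevrey bounds}
For $d=2$ ([OPS]) and $d=3$ ([LWZ]), the closed connected manifolds with a
given spectrum form a $C^\infty$ compact set modulo diffeomorphisms. So each
covariant derivative of the curvature tensor $\mathrm{Rm}$ is bounded on such a
set. We can now say how these bounds depend on the order of the derivative.

\begin{theorem}
Let $(M,g)$ be a closed connected manifold of dimension two or three with a
$G^s$ metric, $s>1$. There is a constant $C$ such that every smooth closed
manifold isospectral to it satisfies
$$
\sup|\nabla^n\mathrm{Rm}|\le C^{n+1}(n!)^s,\qquad n\ge0.
$$
In any dimension, the same holds for every $C^\infty$ precompact family of
manifolds which have the same heat invariants as a given $G^s$ metric.
\end{theorem}

\noindent{\bf Proof.}
By Theorem \ref{most}, all members of the family satisfy (iii) with one
constant. Suppose that the conclusion fails. Choose a sequence of members whose
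best constants, possibly infinite, tend to infinity. After applying
diffeomorphisms, a subsequence converges in $C^\infty$ on a fixed manifold. By
Theorem \ref{main}, its terms eventually satisfy uniform $G^s$ estimates in
suitable charts. Such estimates imply uniform bounds of the stated form for
$\nabla^n\mathrm{Rm}$, which is a contradiction. \qed

\subsection{Remarks}
The implication (iii)$\Rightarrow$(ii) restricts the sequences which can occur
as heat invariants. For instance, no closed manifold of any dimension has
$a_n=(-1)^{n+1}(n!)^2$ for all large $n$. Such a sequence satisfies (iii) for
every $s>1$ and violates (ii) for $s<3/2$.

The assumption $s>1$ is essential for our argument. It provides the cut-offs,
the choice of $\theta$ in (\ref{theta}), and the inequality $\gamma<1$. The
last of these pays for the exponential losses in (\ref{rem}) and (\ref{low}).
To treat $s=1$ in the same way, one would need a version of Lemma \ref{poly}
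on a curved background with no exponential loss.

\section*{References}

\noindent [An] M. Anderson, Remarks on the compactness of isospectral sets in
low dimensions, Duke Math. J. 63 (1991), 699--711.

\smallskip\noindent [Ba] S. Banach, \"Uber homogene Polynome in $(L^2)$, Studia
Math. 7 (1938), 36--44.

\smallskip\noindent [BGK] M. van den Berg, P. Gilkey, K. Kirsten, Growth of heat
trace and heat content asymptotic coefficients, J. Funct. Anal. 261 (2011),
2293--2322.

\smallskip\noindent [BG\O] T. Branson, P. Gilkey, B. \O rsted, Leading terms in
the heat invariants, Proc. Amer. Math. Soc. 109 (1990), 437--450.

\smallskip\noindent [BPP] R. Brooks, P. Perry, P. Petersen, Compactness and
finiteness theorems for isospectral manifolds, J. Reine Angew. Math. 426
(1992), 67--89.

\smallskip\noindent [DT] D. DeTurck, Deforming metrics in the direction of their
Ricci tensors, J. Diff. Geom. 18 (1983), 157--162.

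\smallskip\noindent [Fr] F.G. Friedlander, The wave equation on a curved
space-time, Cambridge University Press, 1975.

\smallskip\noindent [G] P. Gilkey, Invariance theory, the heat equation, and the
Atiyah--Singer index theorem, 2nd ed., CRC Press, 1995.

\smallskip\noindent [Gr] H. Grauert, On Levi's problem and the imbedding of
real-analytic manifolds, Ann. of Math. 68 (1958), 460--472.

\smallskip\noindent [Hi] R. Hirota, The direct method in soliton theory,
Cambridge University Press, 2004.

\smallskip\noindent [LWZ] Y. Li, Y. Wu, J. Zhou, Shortest closed geodesics on
three-dimensional isospectral manifolds, arXiv:2609.28380 (2026).

\smallskip\noindent [OPS] B. Osgood, R. Phillips, P. Sarnak, Compact isospectral
sets of surfaces, J. Funct. Anal. 80 (1988), 212--234.

\smallskip\noindent [P] I. Polterovich, Heat invariants of Riemannian manifolds,
Israel J. Math. 119 (2000), 239--252.

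\smallskip\noindent [P\"o] J. P\"oschel, Hill's potentials in weighted Sobolev
spaces and their spectral gaps, Math. Ann. 349 (2011), 433--458.

\smallskip\noindent [Ro] L. Rodino, Linear partial differential operators in
Gevrey spaces, World Scientific, 1993.

\smallskip\noindent [Se] R. Seeley, Complex powers of an elliptic operator,
Proc. Symp. Pure Math. 10 (1967), 288--307.

\smallskip\noindent [SZ] H. Smith, M. Zworski, Heat traces and existence of
scattering resonances for bounded potentials, Ann. Inst. Fourier 66 (2016),
455--475.

\smallskip\noindent [Tr] E. Trubowitz, The inverse problem for periodic
potentials, Comm. Pure Appl. Math. 30 (1977), 321--337.

\end{document}
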